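\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\var}{\varepsilon}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wf}{\operatorname{WF}_{\mathrm A}}

\begin{document}
\parskip=6pt
\title{\bf Crossing geodesics and analytic K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lempert, a smooth local symmetry of the space of K\"ahler potentials can only be centered at a real analytic K\"ahler metric. We show that no isometry is needed for this conclusion. If two short geodesic segments in general position end at a potential and can be continued beyond it to nearby potentials, then the metric is analytic. One geodesic is never enough.
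\end{abstract}

\section{Introduction}

Fix a connected compact complex manifold $X$ of dimension $n\ge1$ and a smooth K\"ahler form $\omega_0$ on it. The potentials
$$
\cH=\{u\in C^\infty(X)\colon \omega_u=\omega_0+i\partial\bar\partial u>0\}
$$
form a Fr\'echet manifold, on which Mabuchi \cite{M} introduced the Riemannian metric
$$
\langle\xi,\eta\rangle_u=\int_X\xi\eta\,\omega_u^n\bigg/\int_X\omega_u^n,\qquad \xi,\eta\in T_u\cH\approx C^\infty(X).
$$
We write $d$ for the associated distance and $\|\ \|_k$ for the $C^k$ norm. Unless we say otherwise, the topology on $\cH$ is the $C^\infty$ topology. A $C^k$ symmetry about $u\in\cH$ is a $C^k$ diffeomorphism $F$ between neighborhoods of $u$ that preserves the length of tangent vectors, fixes $u$, and satisfies $F_*|T_u\cH=-\mathrm{id}$. The following is known.

\begin{thm}
There is a $C^\infty$ symmetry about $u\in\cH$ if and only if $\omega_u$ is real analytic.
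\end{thm}

The symmetry is the complex Legendre transformation of Berndtsson, Cordero--Erausquin, Klartag, and Rubinstein \cite{BCKR}, anticipated by Semmes \cite{Se}. The necessity of analyticity is the main result of Lempert's paper \cite{L2}, which leaves the case of $C^1$ symmetries open.

In a finite dimensional Riemannian manifold one can always reflect geodesics in a point, and the only question is whether the reflection is isometric. We will see that in $\cH$ the mere possibility of reflecting two geodesics forces analyticity.

Let us say that $u$ is {\sl between} $v$ and $v'$ if $u\neq v,v'$ and
$$
d(v,v')=d(v,u)+d(u,v').
$$
Given $u$, a function $\eta$ on $X$ has a Hamiltonian vector field $H_\eta$, which we normalize by $\omega_u(H_\eta,\cdot)=-d\eta/2$. The {\sl orbits} of a family of functions $\eta_j$ are the orbits in $X$ of the group generated by the flows of the $H_{\eta_j}$. The family is {\sl transitive} if there is only one orbit. Transitive pairs form a dense open subset of $C^\infty(X)\times C^\infty(X)$, see Lemma 3.2.

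\begin{thm}
For every $u\in\cH$ there is an $\var>0$, and for every transitive pair $\eta_1,\eta_2\in C^\infty(X)$ an $r_0>0$, with the following property. Suppose that for $j=1,2$ there are $r_j\in(0,r_0)$ and $v_j'\in\cH$ with $\|v'_j-u\|_6<\var$ such that $u$ is between $u+r_j\eta_j$ and $v'_j$. Then $\omega_u$ is real analytic.
\end{thm}

This contains Lempert's theorem, and covers $C^1$ symmetries as well:

\begin{cor}
For $u\in\cH$ the following are equivalent.

(i) $\omega_u$ is real analytic.

(ii) There is a $C^1$ symmetry about $u$.

(iii) There is a map $F$ of a neighborhood of $u$ into $\cH$, continuous at $u$, such that $F(u)=u$ and $u$ is between $v$ and $F(v)$ whenever $v\ne u$.
\end{cor}

Behind Theorem 1.2 is a result on crossing geodesics, which also shows that the number two cannot be lowered. A geodesic $t\mapsto u_t$ will be called {\sl regular} if $u_t(x)$ is a $C^5$ function of $(t,x)$ and $\omega_{u_t}>0$ for all $t$. The $u_t$ need not be smooth.

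\begin{thm}
(a) Consider a family of regular geodesics, each defined in a neighborhood of $0\in\bR$ and passing through $u$ at time $0$, with velocities $\xi_j$ there. The analytic wave front set of $\omega_u^n$ is invariant under the flows of the $H_{\xi_j}$ and is conormal to the orbits of the family $\xi_j$. On every open orbit $\omega_u$ is real analytic. In particular, if two of the velocities form a transitive pair, then $\omega_u$ is real analytic on $X$.

(b) Let $u_t$ be a smooth geodesic defined in a neighborhood of a compact interval $J\ni0$. Then $u_t$ is the limit in $C^\infty(J\times X)$ of smooth geodesics $\tilde u_t$ for which $\omega_{\tilde u_0}$ is not analytic.
\end{thm}

The closest earlier result is Lempert's \cite[Theorem 2.4]{L1}. It implies that if $\omega_0$ is analytic, the analytic wave front set of $u$ annihilates $H_\xi$ whenever $\xi$ is the velocity of a smooth geodesic through $u$. This gives analyticity when the fields $H_{\xi_j}$ span every tangent space, which takes more than $2n$ geodesics. What we add is that the wave front set travels with the flows, so that it also annihilates the fields obtained by transporting one $H_{\xi_j}$ along the flows of the others. Propagation of this kind was discovered in CR geometry by Hanges and Treves \cite{HT} and by Tr\'epreau \cite{T}; see also \cite{HS}. To pass from distances to regular geodesics we use a theorem of Chen, Feldman, and Hu \cite{CFH}. In another direction, Darvas \cite{Da2} showed that there are no symmetries of $d$--open subsets of the completion of $\cH$, and that segments with an unbounded end point cannot be continued beyond their smooth end.

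One would like to do without the assumption that the $v'_j$ are close to $u$. We can do so on Riemann surfaces, and in general up to finitely many points of $X$.

\begin{thm}
(a) If $n=1$, Theorem 1.2 holds with no bound on $v'_j\in\cH$.

(b) Let $n$ be arbitrary. Suppose $u\in\cH$ has a neighborhood $\cU$ such that for every $v\in\cU\setminus\{u\}$ there is a $v'\in\cH$ with $u$ between $v$ and $v'$. Then $\omega_u$ is real analytic outside a finite subset of $X$.
\end{thm}

We have not been able to decide whether the finite set in (b) must be empty when $n\ge2$.

\section{Invariant measures}

We first recall the analytic wave front set. For $w,w'\in\bC^m$ put $w\cdot w'=\sum w_jw_j'$ and $w^2=w\cdot w$. Let $\rho$ be continuous near $x_1\in\bR^m$, and let $\chi$ be a smooth cutoff function equal to $1$ near $x_1$. With $x,a\in\bR^m$ and $\lambda\ge1$ set
$$
E(w)=e^{-\lambda(ia\cdot(w-x)+(w-x)^2)},\qquad T(\lambda,x,a)=\int E(y)\chi(y)\rho(y)\,dy.
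$$
We call a quantity {\sl negligible} if it is $O(e^{-c\lambda})$ with some $c>0$, uniformly in the other parameters. A nonzero covector $(x_1,a_1)$ is outside $\wf(\rho)$ if $T(\lambda,x,a)$ is negligible for $(x,a)$ near $(x_1,a_1)$. The choice of $\chi$ does not matter.

The set $\wf(\rho)$ is conic, and projects onto the set of points where $\rho$ is not analytic. It transforms as a subset of the cotangent bundle under analytic changes of coordinates, and does not change if $\rho$ is multiplied by a positive analytic function. For all this see \cite[Chapter 6]{Sj} and \cite[Chapter VIII]{H}. Thus a measure $\mu$ with continuous density on a real analytic manifold $Y$ has a wave front set $\wf(\mu)\subset T^*Y$.

Let $H$ be a $C^3$ vector field on $Y$, with local flow $\phi_t$. We say that $H$ has {\sl uniformly analytic trajectories} if about each point of $Y$ there are analytic coordinates, a ball $B\subset\bR^m$, and a $\delta>0$ such that the curves $t\mapsto\phi_t(y)$, $y\in B$, extend to uniformly bounded holomorphic maps of the disc $|t|<\delta$ into $\bC^m$. The extensions will still be denoted $\phi_t(y)$. By Vitali's theorem they are continuous in $(t,y)$.

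\begin{lem}
In this situation, after $B$ and $\delta$ are shrunk, the maps $\phi_t\colon B\to\bC^m$, $|t|<\delta$, are bounded in $C^2$, the Jacobian matrix $D\phi_t(y)$ is holomorphic in $t$, and $\|D\phi_t(y)-\mathrm{id}\|\le1/10$.
\end{lem}
\begin{proof}
The third differences of $\phi_t(y)$ in $y$, with step $h$, are holomorphic in $t$ and uniformly bounded. For real $t$ they are $O(|h|^3)$. By the two constants theorem, applied in the upper and lower half discs, they are $O(|h|^{5/2})$ for $t$ in a smaller disc. By the characterization of H\"older spaces through finite differences, the $\phi_t$ are then bounded in $C^{2,1/2}$ on a smaller ball. As a uniform limit of difference quotients, $D\phi_t(y)$ is holomorphic in $t$. The last estimate follows from $D\phi_0=\mathrm{id}$ and the Schwarz lemma.
\end{proof}

Part (a) of the next lemma is a version of \cite[Lemma 2.5]{L1}. The idea in (b), to propagate the decay of an FBI transform along a complex curve, goes back to \cite{HT}.

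\begin{lem}
Suppose $H$ has uniformly analytic trajectories and its flow preserves a measure $\mu$ with continuous density. Then

(a) every covector in $\wf(\mu)$ annihilates $H$;

(b) $\wf(\mu)$ is invariant under the flow that $\phi_t$ induces on $T^*Y$.
\end{lem}
\begin{proof}
We work in coordinates, with $B,\delta$ as in Lemma 2.1 and $\mu=\rho\,dy$. Let $x_1\in B$ and $a_1\neq0$. The cutoff $\chi$ will be supported in a small ball about $x_1$, and $(x,a)$ will range over a small neighborhood of $(x_1,a_1)$.

(a) Suppose $a_1\cdot H(x_1)\ne0$. We can arrange that $\kappa\, a\cdot H\le -c_0<0$ on $\supp\chi$, where $\kappa=1$ or $-1$. The function
$$
G(t)=\int E\big(\phi_t(y)\big)\chi(y)\rho(y)\,dy
$$
is holomorphic for $|t|<\delta$, and $G(0)=T(\lambda,x,a)$. For real $t$ the invariance of $\mu$ gives $G(t)=\int E\,(\chi\circ\phi_{-t})\,d\mu$. We differentiate and substitute back, to obtain
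\begin{equation}
G'(t)=-\int E\big(\phi_t(y)\big)\,(H\chi)(y)\rho(y)\,dy.
\end{equation}
Both sides being holomorphic, (2.1) holds for complex $t$ too. Now
$$
\log|E(w)|=\lambda\big(a\cdot\Imm w+(\Imm w)^2-(\Ree w-x)^2\big),
$$
and $\phi_t(y)=y+tH(y)+O(|t|^2)$ by Cauchy's estimates. On $\supp H\chi$ the point $y$ stays away from $x$. Hence, if $\theta>0$ is small, $G'(t)$ is negligible for $|t|\le\theta$. On the other hand, at $t=i\kappa\theta$ we have
$$
\log\big|E(\phi_t(y))\big|\le\lambda(-c_0\theta+C\theta^2),\qquad y\in\supp\chi.
$$
So for small $\theta$ the value $G(i\kappa\theta)$ is negligible, and therefore so is $G(0)$. Thus $(x_1,a_1)\notin\wf(\rho)$.

(b) Write $A_t=D\phi_t(x)$. For real $t$ the induced flow sends $(x,a)$ to $(x_t,a_t)=(\phi_t(x),(A_t^T)^{-1}a)$. Suppose that for some $t_0\in(-\delta,\delta)$ it sends $(x_1,a_1)$ outside $\wf(\rho)$. We will show that $(x_1,a_1)\notin\wf(\rho)$. Used forward and backward in time, this shows that membership in $\wf(\rho)$ is locally constant along the trajectories in $T^*Y$, which is what we need. Since $\wf(\rho)$ is conic, we can take $|a_1|$ as small as we please.

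For complex $t$, $|t|<\delta$, let
$$
\ell_t(y)=A_t^{-1}\big(\phi_t(y)-\phi_t(x)\big),\qquad
\Psi(t)=\int e^{-\lambda(ia\cdot\ell_t(y)+2\ell_t(y)^2)}\chi(y)\rho(y)\,dy.
$$
Then $\Psi$ is holomorphic. By Lemma 2.1, $\ell_t(y)=y-x+O(|y-x|^2)$ uniformly, whence
$$
a\cdot\Imm\ell_t(y)-2\Ree\ell_t(y)^2\le\big(C|a|+C|y-x|-2\big)|y-x|^2\le0
$$
if $|a_1|$ and $\supp\chi$ are small. So $\Psi$ is bounded, independently of $\lambda,x,a$.

When $t$ is real, the invariance of $\mu$ gives
\begin{equation}
\Psi(t)=\int e^{-\lambda(ia_t\cdot(y-x_t)+(y-x_t)^2)}\,e^{-\lambda Q_t(y-x_t)}\,\chi\big(\phi_{-t}(y)\big)\rho(y)\,dy,
\end{equation}
where $Q_t(w)=2(A_t^{-1}w)^2-w^2$ lies between $w^2/2$ and $2w^2$ for $w\in\bR^m$. Restrict $t$ to a short interval $I$ about $t_0$. At the price of a negligible error we can replace $\chi\circ\phi_{-t}$ in (2.2) by a fixed cutoff, equal to $1$ near $\phi_{t_0}(x_1)$. Let $T_0$ be the transform $T$ formed with this cutoff. Further,
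$$
e^{-\lambda Q_t(w)}=\int e^{-i\lambda b\cdot w}\,d\gamma(b),
$$
with a centered Gaussian probability measure $\gamma$ whose covariance matrix is $\le4/\lambda$. Thus, up to a negligible error,
$$
\Psi(t)=\int T_0(\lambda,x_t,a_t+b)\,d\gamma(b),\qquad t\in I.
$$
If $\beta>0$ is small, our assumption makes the integrand negligible for $|b|\le\beta$. For $|b|>\beta$ the integrand is bounded, and $\gamma\{|b|>\beta\}$ is negligible. It follows that $\Psi$ is negligible on $I$. By the two constants theorem in the disc slit along $I$, the value $\Psi(0)=T(2\lambda,x,a/2)$ is negligible as well. Hence $(x_1,a_1/2)$, and with it $(x_1,a_1)$, is outside $\wf(\rho)$.
\end{proof}

\section{The geodesic equation}

Consider a curve of potentials $u_t$, with $t$ in an interval $I$. In holomorphic coordinates $z_j$ on $X$ write $\omega_0=i\partial\bar\partial p$ and $\Phi(t,z)=p(z)+u_t(z)$. Subscripts on $\Phi$ denote partial derivatives, a dot stands for $\partial/\partial t$, and $(\Phi^{j\bar k})$ is the inverse of the matrix $(\Phi_{j\bar k})$. The geodesic equation is
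\begin{equation}
\Phi_{tt}=\sum_{j,k}\Phi^{j\bar k}\Phi_{tj}\Phi_{t\bar k}.
\end{equation}
Let $S=\{s\in\bC\colon\Imm s\in I\}$, let $U(s,\cdot)=u_{\Imm s}$, and let $\omega$ be the pull back of $\omega_0$ to $S\times X$. According to Semmes and Donaldson \cite{Se,Do}, (3.1) is equivalent to
\begin{equation}
(\omega+i\partial\bar\partial U)^{n+1}=0.
\end{equation}
The next lemma is well known; compare \cite{Do,RZ}.

\begin{lem}
Let $u_t$, $t\in I$, be a regular geodesic, $0\in I$, $u=u_0$, and $\xi=\dot u_0$. Then $S\times X$ is foliated by the graphs of maps $f_y\colon S\to X$, $y\in X$, that are holomorphic in the interior of $S$ and $C^1$ in $(s,y)$. They satisfy $f_y(0)=y$ and
$$
\dot u_{\Imm s}\big(f_y(s)\big)=\xi(y),\qquad s\in S,
$$
and $f_y|\bR$ is a trajectory of $H_\xi$. If $0$ is interior to $I$, then $H_\xi$ has uniformly analytic trajectories.
\end{lem}
\begin{proof}
The kernel of $\omega+i\partial\bar\partial U$ is spanned by the $C^3$ field
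$$
V=\frac\partial{\partial s}+\frac i2\sum_{j,k}\Phi^{j\bar k}\Phi_{t\bar k}\frac\partial{\partial z_j},
$$
and is tangent to a foliation by Riemann surfaces \cite[Theorem 2.4]{BK}. The leaves are transverse to the compact fibers $\{s\}\times X$, hence are graphs over $S$. Equation (3.1) says that $V\Phi_t=0$, so the real function $\Phi_t$ is constant on the leaves. For real $s$ the $X$ component of $V+\bar V$ is $H_\xi$, a $C^3$ field.

Finally, suppose $0$ is interior to $I$. If $y$ ranges over a small ball and $|s|$ is small, $f_y(s)$ stays in a bounded coordinate patch. The real and imaginary parts of the coordinates of $f_y|\bR$ are then continued holomorphically by $\big(f_y(s)+\overline{f_y(\bar s)}\big)/2$ and $\big(f_y(s)-\overline{f_y(\bar s)}\big)/2i$.
\end{proof}

For a family of $C^3$ vector fields $H_j$ on $X$, let $\Gamma$ be the group generated by their flows, and let
$$
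\Delta_x=\operatorname{span}\{(g_*H_j)(x)\colon g\in\Gamma,\ j\text{ arbitrary}\}\subset T_xX.
$$
By the orbit theorem of Sussmann and Stefan \cite{Su,St}, the orbits of $\Gamma$ are connected immersed submanifolds, and the tangent space of the orbit through $x$ is $\Delta_x$. As $X$ is connected, $\Gamma$ is transitive if and only if $\Delta_x=T_xX$ for all $x$.

That generic pairs of Hamiltonians are transitive was proved by Mandorino \cite{Ma}. We include a proof of what we need.

\begin{lem}
Let $u\in\cH$. Among pairs of $C^4$ functions, transitivity is an open condition in the $C^2$ topology. Smooth transitive pairs are dense in $C^\infty(X)\times C^\infty(X)$.
\end{lem}
\begin{proof}
If $\eta_1,\eta_2$ is transitive, by compactness finitely many fields $g_*H_{\eta_j}$ span every tangent space. If we keep the times for which the flows composing $g$ are run, these fields depend continuously, in the $C^0$ topology, on $\eta_1,\eta_2$ in the $C^2$ topology. This proves openness.

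For density we can assume $\eta_1$ is a Morse function. Write $H=H_{\eta_1}$ and $m=2n$. At a point $x$ where $H\neq0$, the linear map
$$
C^\infty(X)\ni\eta\mapsto\big(d\eta,\,d(H\eta),\dots,d(H^{2m-1}\eta)\big)(x)\in(T_x^*X)^{2m}
$$
is onto, as one sees in coordinates in which $H=\partial/\partial y_1$. The $2m$--tuples that fail to span $T_x^*X$ form finitely many submanifolds of codimension $>m$. By Thom's transversality theorem, for generic $\eta_2$ the covectors $d(H^k\eta_2)$ span $T_x^*X$ wherever $H(x)\ne0$. The Hamiltonian fields of the $H^k\eta_2$ are iterated Lie brackets of $H$ and $H_{\eta_2}$, hence tangent to the orbits. So the orbit of every such $x$ is open. Generically, also $d\eta_2\ne0$ at the finitely many zeros of $H$. Then each orbit contains a point where $H\neq0$, and all orbits are open.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
(a) The flows of the $H_{\xi_j}$ preserve $\omega_u^n$. By Lemmas 3.1 and 2.2, $\wf(\omega_u^n)$ is invariant under $\Gamma$ and annihilates each $H_{\xi_j}$. It therefore annihilates each $g_*H_{\xi_j}$, and so the tangent spaces $\Delta_x$ of the orbits. Over an open orbit it is empty, and there the density of $\omega_u^n$ is analytic. This means that the $C^5$ potential $p+u$ solves an elliptic equation
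$$
\det\big((p+u)_{j\bar k}\big)=\rho>0
$$
with analytic $\rho$. By the analyticity theorem for nonlinear elliptic equations \cite{Mo}, $p+u$ is analytic.

(b) Put $u=u_0$, $\xi=\dot u_0$. We can assume $\omega_u$ is analytic. It then suffices to find approximating geodesics for which $\tilde u_0-u$ vanishes on a nonempty open set but not identically. Indeed, if $\omega_{\tilde u_0}$ were analytic, $\tilde u_0-u$ would be analytic too.

If $\xi$ is constant, then $u_t=u+t\xi$ by Lemma 3.1, and we simply add a small bump function to $u$. Otherwise take $\tau\in(\min\xi,\max\xi)$ and a function $g\in C_0^\infty(\min\xi,\infty)$ with $g(\tau)\neq0$, $g'(\tau)=0$. Let
$$
\Theta(t,x)=\big(t-g'(\dot u_t(x)),x\big).
$$
If $g$ is small, $\Theta$ is a diffeomorphism near $J\times X$, and we can define $\tilde u_t$, $t\in J$, and $\tilde\Phi=p+\tilde u_t$ by
$$
\tilde\Phi\circ\Theta=\Phi+g(\Phi_t)-\Phi_t\,g'(\Phi_t).
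$$
Upon scaling $g$ down, $\tilde u_t$ tends to $u_t$ in $C^\infty(J\times X)$. With $d_X$ the differential along $X$, we have $d(\tilde\Phi\circ\Theta)=\Phi_t\,\Theta^*dt+d_X\Phi$. Hence $\tilde\Phi_t\circ\Theta=\Phi_t$ and $\tilde\Phi_j\circ\Theta=\Phi_j$. Now (3.1) can be written
$$
d\Phi_t\wedge d\Phi_1\wedge\dots\wedge d\Phi_n\wedge dz_1\wedge\dots\wedge dz_n=0,
$$
and it follows that $\tilde u_t$ is a geodesic. At points where $g'(\xi)=0$ we have $\tilde u_0=u+g(\xi)$. So $\tilde u_0-u$ vanishes near the minimum points of $\xi$, but not where $\xi=\tau$.
\end{proof}

\section{The boundary value problem}

We will use the following facts. Given $v,v'\in\cH$ and a compact interval $I$, equation (3.2) has a unique continuous $\omega$--plurisubharmonic weak solution, independent of $\Ree s$, with boundary values $v,v'$. This is the weak geodesic $u_t$ between $v$ and $v'$. It is of class $C^{1,1}$, convex in $t$, and its length is $d(v,v')$ \cite{C,CTW}. By the comparison principle it dominates every bounded $\omega$--plurisubharmonic function, independent of $\Ree s$, with smaller boundary values. The completion of $(\cH,d)$ is a CAT(0) space, in which the weak geodesic is the only minimizing curve between $v$ and $v'$ \cite{Da1}.

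Consequently, if $u\in\cH$ is between $v$ and $v'$, it is an interior point of the weak geodesic, and conversely when $v\neq v'$. In this case we parametrize the geodesic so that
\begin{equation}
I=[-b,1],\quad b>0,\qquad u_{-b}=v',\quad u_0=u,\quad u_1=v.
\end{equation}
Its restriction to $[0,1]$ is the weak geodesic from $u$ to $v$.

The next statement is a special case of \cite[Theorem 1.7]{CFH}.

\begin{thm}[Chen--Feldman--Hu]
Given $u\in\cH$ and an integer $k\ge5$, there are $\var_k,C_k>0$ with the following property. If $v,w\in\cH$ satisfy $\|v-u\|_k+\|w-u\|_k<\var_k$, then the weak geodesic $u_t$, $0\le t\le1$, between them is of class $C^{k-1}$, satisfies $\omega_{u_t}>0$, and
$$
\|u_t-u\|_{C^{k-1}([0,1]\times X)}\le C_k\big(\|v-u\|_k+\|w-u\|_k\big).
$$
\end{thm}

From now on we fix $u\in\cH$, and an $\var>0$ so small that the weak geodesic between any two points of
$$
\cV=\{v\in\cH\colon\|v-u\|_6<\var\}
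$$
is regular and satisfies the estimate of Theorem 4.1 with $k=6$, as well as $\omega_{u_t}\ge\omega_u/2$. For $v,w\in\cV$ let $\xi_w(v)\in C^4(X)$ be the initial velocity of the geodesic from $w$ to $v$, parametrized by $[0,1]$. We abbreviate $\xi_u(v)$ as $\xi(v)$.

\begin{lem}
(a) If $\eta\in C^\infty(X)$, then $\xi(u+r\eta)/r\to\eta$ in $C^2(X)$ as $r\to0$.

(b) If $v\in\cV$, then as $h\in C^\infty(X)$ tends to $0$ in the $C^6$ norm,
$$
d(u+h,v)^2=d(u,v)^2-2\langle\xi(v),h\rangle_u+o(\|h\|_6).
$$
\end{lem}
\begin{proof}
(a) For the geodesic from $u$ to $u+r\eta$, Theorem 4.1 and (3.1) give $\|\ddot u_t\|_2=O(r^2)$. It remains to note that $r\eta=\xi(u+r\eta)+\int_0^1(1-t)\ddot u_t\,dt$.

(b) This is the first variation formula, cf.\ \cite{C}. Let $u_t$ be the geodesic from $w\in\cV$ to $v$. The curve $u_t+(1-t)h$ can be approximated in $C^2$ by smooth curves with the same end points, so $d(w+h,v)^2$ is at most its energy. The energy is a polynomial in $h$. Integrating its linear term by parts and using (3.1), we find
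$$
d(w+h,v)^2\le d(w,v)^2-2\langle\xi_w(v),h\rangle_w+O(\|h\|_2^2),
$$
uniformly in $w\in\cV$. Apply this to the pairs $(u,h)$ and $(u+h,-h)$ in place of $(w,h)$. As $h\to0$, the geodesics from $u+h$ to $v$ converge uniformly, by the comparison principle, and are bounded in $C^5$. Hence $\xi_{u+h}(v)\to\xi(v)$ uniformly, and (b) follows.
\end{proof}

\begin{lem}
If $F$ is a $C^1$ symmetry about $u$, then $u$ is between $v$ and $F(v)$ for all $v\ne u$ in some neighborhood of $u$.
\end{lem}
\begin{proof}
The domain of $F$ contains a ball about $u$ in some $C^k$ norm, $k\ge5$. If $v,w$ are close to $u$ in $C^{k+1}$, by Theorem 4.1 the geodesic between them can be approximated in $C^k$ by smooth curves that lie in this ball and have the same end points. Since $F$ preserves the lengths of these curves, $d(F(v),F(w))\le d(v,w)$. The same applies to $F^{-1}$, so $F$ preserves $d$ near $u$.

Let $v\neq u$ be close to $u$ and $\eta\in C^\infty(X)$. We have $F(u+r\eta)=u-r\eta+o(r)$ in $C^\infty(X)$. Expanding both sides of
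$$
d\big(F(u+r\eta),F(v)\big)^2=d(u+r\eta,v)^2
$$
by Lemma 4.2(b), we obtain $\langle\xi(F(v)),\eta\rangle_u=-\langle\xi(v),\eta\rangle_u$. Thus $\xi(F(v))=-\xi(v)$. The regular geodesics from $F(v)$ to $u$ and from $u$ to $v$ therefore fit together to form a $C^1$ function on $[-1,1]\times X$. Its derivatives of second order are continuous across $t=0$ as well, $\Phi_{tt}$ because of (3.1). So it is a plurisubharmonic $C^2$ solution of (3.2), and must be the weak geodesic from $F(v)$ to $v$.
\end{proof}

\section{The proof of Theorem 1.2}

\begin{proof}[Proof of Theorem 1.2]
Take $\var$ and $\cV$ as in Section 4. By Lemmas 4.2(a) and 3.2 there is an $r_0>0$ such that for $0<r_1,r_2<r_0$ the potentials $v_j=u+r_j\eta_j$ are in $\cV$ and the pair $\xi(v_1)/r_1$, $\xi(v_2)/r_2$ is transitive. Then the pair $\xi(v_1),\xi(v_2)$ is transitive too.

Suppose $u$ is between $v_j$ and $v_j'\in\cV$. The weak geodesic from $v_j'$ to $v_j$ is regular. Parametrized as in (4.1), it passes through $u$ at the interior time $0$ with velocity $\xi(v_j)$. By Theorem 1.4(a), $\omega_u$ is analytic.
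\end{proof}

\begin{proof}[Proof of Corollary 1.3]
That (i) implies (ii) is the half of Theorem 1.1 proved in \cite{BCKR}. Lemma 4.3 shows that (ii) implies (iii). If (iii) holds, choose a transitive pair $\eta_1,\eta_2$ by Lemma 3.2, and apply Theorem 1.2 with $r_j$ small and $v'_j=F(u+r_j\eta_j)$.
\end{proof}

\section{The proof of Theorem 1.5}

Let $Z\subset X$ be the set of points where $\omega_u$ is not analytic. By the elliptic regularity used in the proof of Theorem 1.4(a), $Z$ is the projection of $\wf(\omega_u^n)$.

When $n=1$, a Legendre transformation in $t$ makes up for the lack of regularity of weak geodesics. This device comes from \cite{DR,RW}.

\begin{lem}
Let $n=1$, and let $u$ be between $v\in\cV$ and $v'\in\cH$. Put $\xi=\xi(v)$. Then $H_\xi$ has uniformly analytic trajectories on the set where it does not vanish.
\end{lem}
\begin{proof}
Consider the weak geodesic (4.1). It is $C^1$ on $[-b,1]$ and regular on $[0,1]$. Fix a point where $d\xi\neq0$, a coordinate $z$ centered there, and put $\tau_0=\xi(0)$. We claim that
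\begin{equation}
\Phi_t(-b,0)<\tau_0<\Phi_t(1,0).
\end{equation}
The second inequality holds because $\Phi$ is convex in $t$ and, by (3.1), $\Phi_{tt}>0$ for small $t\geq0$ and small $z$.

If the first inequality fails, $\Phi(t,0)$ is affine on $[-b,0]$. For such $t$ the inequality $\Phi(t,z)\ge\Phi(0,z)+t\xi(z)$ is an equality at $z=0$, and so
$$
\Phi_z(t,0)=\Phi_z(0,0)+t\xi_z(0).
$$
With $c\in\bC$ and small $h>0$, the functions $\big(\Phi(\Imm s,hcs)-\Phi(\Imm s,0)\big)/h$ are subharmonic on a disc in the strip $-b<\Imm s<0$. So is their uniform limit $2\Ree\big(cs\,\Phi_z(\Imm s,0)\big)$ as $h\to0$. But the Laplacian of this limit is $4\Ree\big(ic\,\xi_z(0)\big)$, which is negative for a suitable $c$. This contradiction proves (6.1).

For $\tau\in\bR$ let
$$
\psi_\tau=\min_{-b\le t\le1}(u_t-\tau t).
$$
This function is continuous, and $\omega_0$--subharmonic by Kiselman's minimum principle \cite{K}. It is the largest $\omega_0$--subharmonic function below $\min(v'+b\tau,v-\tau)$. Indeed, if $w$ is any such function, which we can take bounded, the comparison principle gives $w+\tau t\le u_t$. By (6.1) there is a disc $D$ about $0$ on which $\psi_\tau<\min(v'+b\tau,v-\tau)$ for all $\tau$ near $\tau_0$. Poisson modification on small discs then shows that $p+\psi_\tau$ is harmonic on $D$.

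Since $\psi_\tau$ is concave and uniformly Lipschitz in $\tau$, the limits
$$
\theta_\tau=\lim_{h\to0+}(\psi_\tau-\psi_{\tau+h})/h
$$
exist, and are uniformly bounded harmonic functions on $D$. At a point where the minimum defining $\psi_\tau$ is attained at only one $t$, we have $\theta_\tau=t$.

Let $f_y$ be the maps that Lemma 3.1 associates with the regular part $0\le t\le1$ of the geodesic. Take $y$ near $0$, $\tau=\xi(y)$, and $s$ small with $\Imm s>0$. At $(\Imm s,f_y(s))$ we have $\Phi_t=\tau$ and $\Phi_{tt}>0$. Therefore $\theta_\tau(f_y(s))=\Imm s$. Let $R_y$ be the holomorphic function on $D$ with $\Imm R_y=\theta_\tau$ and $R_y(y)=0$. Then $R_y(f_y(s))=s$.

The $R_y$ are uniformly bounded on a smaller disc, and $|R_y'(y)|=1/|f_y'(0)|$ is bounded away from $0$. Hence they have uniformly bounded holomorphic inverses on a fixed disc about $s=0$. These continue the trajectories $f_y|\bR$, and we conclude as in Lemma 3.1.
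\end{proof}

\begin{proof}[Proof of Theorem 1.5]
(a) Choose $r_0$ as in the proof of Theorem 1.2, so that the pair $\xi_j=\xi(u+r_j\eta_j)$ is transitive. By Lemma 6.1 we can apply Lemma 2.2 to $H_{\xi_j}$ on the set where it does not vanish. The remaining points are fixed by its flow. Therefore $Z$ is invariant under both flows, and is either empty or all of $X$.

If $Z=X$, Lemma 2.2(a) shows that $H_{\xi_1}$ and $H_{\xi_2}$ are linearly dependent at each point of the surface $X$. Then $H_{\xi_j}\xi_k=0$ for all $j,k$. So $\xi_1,\xi_2$ are constant on the single orbit $X$, and both fields vanish. This contradicts transitivity.

(b) Suppose $Z$ is infinite. Choose distinct $x_l\in Z$ converging to a point $x_\infty$, and disjoint closed coordinate balls $B_l\not\ni x_\infty$ centered at $x_l$, with radii tending to $0$. Pick $a_l\in\wf(\omega_u^n)\cap T^*_{x_l}X$, and a smooth $\eta_l\ge0$, supported in the interior of $B_l$, such that $a_l(H_{\eta_l})\ne0$. If $r_l>0$ is small, then $v_l=u+r_l\eta_l\in\cV$, and by Lemma 4.2(a)
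\begin{equation}
a_l\big(H_{\xi(v_l)}\big)\ne0.
\end{equation}
We choose the $r_l$ so small that, in addition, $v=u+\sum_l r_l\eta_l$ converges in $C^\infty(X)$ to a point of $\cU$. By assumption $u$ is between $v$ and some $v'\in\cH$. Let $u_t$ be the weak geodesic (4.1).

We claim that $u_t$ increases with $t$. Put $m=\min_X(v-v')/(1+b)$. The weak geodesic $w_t=u_t-mt$ satisfies $w_1\ge w_{-b}$, with equality at some point $x$. By the comparison principle $w_t\ge w_{-b}$. Being convex in $t$, then, $w_t$ increases, and at $x$ it is independent of $t$. Hence $\min_X(w_1-w_0)=0$, that is, $m=\min_X(v-u)=0$. This proves the claim.

At a point where $v=u$, monotonicity shows that $u_t=u$ for $t\ge0$, and that $u_t\le u$ for $t\le0$. Convexity gives the opposite inequality. Thus $u_t=u$ for all $t$ outside the closed set $\{x_\infty\}\cup\bigcup_l\supp\eta_l$, and in particular near each $\partial B_l$.

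Define $u_t^l$ to be $u_t$ on $B_l$ and $u$ elsewhere. Since (3.2) is a local equation, $u_t^l$ is a weak geodesic, with $u^l_0=u$, $u^l_1=v_l$, and $u^l_{-b}\in\cH$. All derivatives of $v'-u$ vanish on $\partial B_l$, so
$$
\|u^l_{-b}-u\|_6\le C\,\|v'-u\|_7\operatorname{diam}B_l\to0.
$$
For large $l$, therefore, both end points of $u^l_t$ are in $\cV$, and this geodesic is regular. It passes through $u$ with velocity $\xi(v_l)$. By Theorem 1.4(a), $a_l$ annihilates $H_{\xi(v_l)}$, contrary to (6.2).
\end{proof}

\end{document}
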